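# The Cosmological Constant in Resummed Quantum Gravity without an Adjustable Transition Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Resummed quantum gravity, combined with Planck scale cosmology, gives the estimate $\rho_\Lambda\simeq(2.4\ \text{meV})^4$. The unknown time $t_{tr}$ at which the Planck era ends makes it uncertain by a factor first put at $10^4$ and later argued to be $\mathcal O(10)$. We remove this parameter. When matter is separately conserved, the field equations can be solved exactly. They give $t_{tr}=20.4\,t_{Pl}$ and, with the original dilution law, $\rho_\Lambda=3/(16\pi G_Nt_0^2)=(2.12\ \text{meV})^4$, where $t_0$ is the age of the universe. This value holds for every particle spectrum with positive vacuum energy. If entropy production is allowed, we prove $0.40<\Omega_\Lambda<1$ for every transition time and cut-off identification. The same bound shows that the dilution law conflicts with nucleosynthesis. We then show that a small $\Lambda$ does not require dilution. Imposed self-consistently, the infrared prescription of the theory is a gap equation whose unique positive solution is constant and exponentially small. The observed value then corresponds to a cancellation at the level of a few percent in a sum rule for the particle masses. All results are conditional on the resummed one-loop formulas, which we take as input.

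## 1. Introduction

Weinberg's proposal that gravity is asymptotically safe [1] has been developed with the exact renormalization group [2], and Bonanno and Reuter have built from it a cosmology of the Planck era [3,4]. In Ref. [5], Ward combined that cosmology with the running couplings of resummed quantum gravity (RQG). He computed the vacuum energy density at the end $t_{tr}$ of the Planck era and diluted it to the present time $t_0$:

$$\rho_\Lambda(t_0)=\rho_\Lambda(t_{tr})\,t_{tr}^2/t_0^2 . \tag{1}$$

The choice $t_{tr}=25\,t_{Pl}$ gave $(2.4\ \text{meV})^4$, with a stated uncertainty of four orders of magnitude from $t_{tr}$.

An argument based on the uncertainty principle in de Sitter space later gave $t_{tr}\simeq25.3\,t_{Pl}$ and an error of a factor $\mathcal O(10)$ on $\rho_\Lambda$ [6,7]. The estimate is still in use [8], and we know of no sharper version. In these works $t_{tr}$ is not obtained by solving the cosmological equations with the RQG couplings, and the errors are judgments rather than bounds.

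Here we solve those equations. For conserved matter, $t_{tr}$ is determined and the particle masses cancel from Eq. (1). With entropy production, the factor $\mathcal O(10)$ is replaced by a proved interval whose ends differ by a factor 2.5. The result is sharp enough to test Eq. (1) at nucleosynthesis, where it fails. This leads us to a second result. The RQG formula for $\Lambda$ contains $\Lambda$ on both sides, and its solution is exponentially small with no dilution.

Several ingredients are known. Solutions with $\Lambda\propto t^{-2}$ and $G\propto t^2$ occur in Ref. [9]. Equal vacuum and matter densities were found at the UV fixed point in Ref. [3] and at a postulated IR fixed point in Ref. [10]. Fixing the scale $k(t)$ by the Bianchi identity is the method of Refs. [11,12], and the link between running and entropy is from Ref. [4]. A gap equation for $\Lambda$ based on fermion pairing appears in Ref. [13], and infrared screening of $\Lambda$ in Refs. [14]. Our contributions are the determination of $t_{tr}$, the bounds on the estimate, the control of the resummed integral beyond leading logarithms, and the RQG gap equation with its solution.

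Section 2 derives what we need about the Planck era, and Section 3 collects the RQG input. Section 4 combines them into the estimate of $\Lambda$, and Section 5 treats the gap equation. The estimates of the integrals are proved in the Appendices.

## 2. Bounds in Planck Scale Cosmology

We use the spatially flat equations of Refs. [3–5], with $H=\dot a/a$ and pressure $\omega\rho$:

$$3H^2=\Lambda+8\pi G\rho,\qquad \dot\rho+3(1+\omega)H\rho=Q\equiv-\frac{\dot\Lambda+8\pi\rho\dot G}{8\pi G}. \tag{2}$$

Here $Qa^3$ is the temperature times the rate of change of the comoving matter entropy [4]. Ref. [5] considers both the conserved case $Q=0$ and the general case. In the latter we assume that the matter entropy does not decrease, so that $Q\ge0$.

Define $\rho_\Lambda=\Lambda/8\pi G$, $\rho_c=3H^2/8\pi G$ and $\Omega_\Lambda=\rho_\Lambda/\rho_c$. Differentiating the first equation in (2) and using the second gives $\dot H=-4\pi G(1+\omega)\rho$, or

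$$\frac{d}{dt}\frac1H=\frac32(1+\omega)(1-\Omega_\Lambda). \tag{3}$$

By a *Planck era* we mean a solution on $0<t<t_{tr}$ with $\omega=1/3$, with $H$, $\rho$, $\Lambda$ and $\dot G$ positive, and with $H\to\infty$ as $t\to0$. We assume no particular relation between the running scale $k$ and $t$. Since $G$ is monotonic, we may regard $\Lambda$ as a function of $G$ and set

$$\sigma=\frac{d\ln(G\Lambda)}{d\ln G}. \tag{4}$$

*In every Planck era with $\sigma\ge0$ and $Q\ge0$,*

$$\Omega_\Lambda\ge\tfrac12,\qquad Ht\ge1,\qquad \Lambda t^2\ge\tfrac32 . \tag{5}$$

*If $Q=0$ and $0\le\sigma\le\sigma_1<1$, then in addition*

$$\Omega_\Lambda=\frac1{2-\sigma},\qquad \Lambda t^2\le\frac{3(2-\sigma_1)}{4(1-\sigma_1)^2}. \tag{6}$$

To prove this, insert $\dot\Lambda=(\sigma-1)\Lambda\dot G/G$ into the definition of $Q$:

$$Q=\frac{\dot G}{G}\big[(1-\sigma)\rho_\Lambda-\rho\big]=\frac{\dot G}{G}\,\rho_c\big[(2-\sigma)\Omega_\Lambda-1\big]. \tag{7}$$

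Thus $Q\ge0$ and $\sigma\ge0$ imply $\Omega_\Lambda\ge1/2$. Integration of (3) gives

$$\frac1H=2\int_0^t(1-\Omega_\Lambda)\,dt'\le t,$$

and $\Lambda t^2=3\Omega_\Lambda(Ht)^2$ completes (5).

For $Q=0$, Eq. (7) gives the first relation in (6), which is Eq. (4.8) of Ref. [12]. Then $\Omega_\Lambda\le1/(2-\sigma_1)$, and the same integral gives $Ht\le(2-\sigma_1)/[2(1-\sigma_1)]$. The second relation follows. QED.

## 3. The Running of $\Lambda$ in Resummed Quantum Gravity

We take three inputs from Ref. [5]. The first is the running Newton constant

$$G(k)=\frac{G_N}{1+G_Nk^2/g_*},\qquad g_*\simeq0.0442 , \tag{8}$$

where $G_N=M_{Pl}^{-2}=t_{Pl}^2$. The second is the contribution to $\Lambda$ of one bosonic degree of freedom of mass $m$, written as a Euclidean integral:

$$\Lambda_s=-8\pi G\int\frac{d^4p}{(2\pi)^4}\,\frac{p_0^2}{p^2+m^2}\left(1+\frac{p^2}{m^2}\right)^{-Gp^2/\pi}. \tag{9}$$

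A fermionic degree of freedom contributes $-\Lambda_s$. The third is the infrared prescription for massless fields:

$$m_g^2=2\Lambda\ \ \text{(graviton)},\qquad m^2=2m_g^2\ \ \text{(photon, gluons)}. \tag{10}$$

Ref. [5] evaluates (10) at the observed $\Lambda$. We do the same until Section 5.

The angular average replaces $p_0^2$ by $p^2/4$ in (9). With $x=p^2/m^2$ we obtain

$$G\Lambda=\frac\pi8\sum_j\eta_jn_jJ(\epsilon_j),\qquad J(\epsilon)=\epsilon^2\int_0^\infty x^2(1+x)^{-1-\epsilon x}\,dx,\qquad \epsilon_j=\frac{Gm_j^2}{\pi}. \tag{11}$$

Here $n_j$ counts degrees of freedom, and $\eta_j$ is $+1$ for fermions and $-1$ for bosons.

Refs. [5–7] use the leading logarithm $J\simeq1/\ln^2\epsilon$, with the logarithm evaluated at $G_N$. The resulting trajectory is

$$\Lambda(k)=\Lambda_0\frac{G_N}{G(k)}=\Lambda_0+\lambda_*k^2 . \tag{12}$$

For the Standard Model (SM), $\lambda_*\simeq0.0817$ and $G_N\Lambda_0=g_*\lambda_*\simeq3.61\times10^{-3}$. The product $G\Lambda$ is constant at any fixed point. On the trajectory (12) it stays constant down to $k=0$, so that $\sigma=0$ throughout.

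We also need the full integral. Appendix 1 shows that $J$ increases strictly and continuously from $0$ to $\infty$. It also shows that, with $\ell$ defined by $\epsilon=e^{-\ell}/\ell$,

$$1-\frac2\ell\le\ell^2J\le1-\frac1\ell,\qquad 2-\frac8\ell\le\ell^3\,\epsilon J'(\epsilon)\le2\qquad(\ell\ge10). \tag{13}$$

In Appendix 2 we apply these bounds to (11) for the SM, letting $G$ run everywhere it appears. The outcome is

$$\Lambda>0,\qquad 0<\sigma<0.05\qquad\text{for all }0<G\le G_N . \tag{14}$$

## 4. The Estimate of $\Lambda$

Consider first conserved matter on the trajectory (12). With $\sigma_1=0$, Eqs. (5) and (6) force $\Omega_\Lambda=1/2$ and $\Lambda t^2=3/2$. The Planck era is therefore unique up to the normalization of $a$:

$$a\propto t,\qquad \Lambda=\frac3{2t^2},\qquad G=G_N\frac{t^2}{t_*^2},\qquad\rho=\rho_\Lambda,\qquad k^2=\frac3{2\lambda_*}\left(\frac1{t^2}-\frac1{t_*^2}\right), \tag{15}$$

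where $t_*^2=3/(2\Lambda_0)$. Substitution confirms that (15) solves (2) with $Q=0$. The usual ansatz $k\propto1/t$ is recovered only for $t\ll t_*$.

The scale $k$ reaches zero, and $G$ reaches its measured value, at the finite time $t_*$. Continuity of $G$ thus fixes the transition:

$$t_{tr}=t_*=\sqrt{\frac3{2g_*\lambda_*}}\;t_{Pl}=20.4\,t_{Pl}. \tag{16}$$

In Eq. (1), $\Lambda_0$ now cancels against $t_{tr}^2$, and we obtain

$$\boxed{\ \rho_\Lambda(t_0)=\frac{3}{16\pi G_Nt_0^2}=(2.12\ \text{meV})^4\ } \tag{17}$$

for $t_0=13.80$ Gyr. The measured values $H_0=67.4\ \text{km s}^{-1}\text{Mpc}^{-1}$ and $\Omega_\Lambda=0.685$ [15] correspond to $(2.24\ \text{meV})^4$. The density (17) is 19% below this.

The three main sensitivities of the earlier estimate are now under control.

First, an earlier transition gives the same result. If $G$ jumps to $G_N$ at some $t_{tr}<t_*$ with $H$ and $\dot H$ continuous, then $\Lambda=3H^2+\frac32\dot H$ is continuous. The classical era again starts from $\Lambda t_{tr}^2=3/2$.

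Second, unknown particles change $g_*$, $\lambda_*$ and $t_{tr}$, but they leave (17) unchanged as long as $\Lambda_0>0$. Of the constraint on supersymmetric GUTs in Ref. [5], only this sign condition survives. The particular masses found there result from holding $t_{tr}$ fixed while the spectrum is varied.

Third, the leading-logarithm approximation is harmless for the SM. With the full integral, Eqs. (5), (6) and (14) give

$$1.5\le\Lambda(t_0)\,t_0^2<1.63,\qquad 2.12\ \text{meV}\le\rho_\Lambda^{1/4}(t_0)<2.17\ \text{meV}. \tag{18}$$

We turn to the case $Q\ge0$, in which $k(t)$ and $t_{tr}$ are not determined. After the transition we set $G=G_N$, allow any $\omega(t)\ge0$, and write the dilution law as $\Lambda=\beta/t^2$.

*For every Planck era with $\sigma\ge0$ and $Q\ge0$, and at every later time,*

$$1-\frac{2}{1+\sqrt{11/2}}=0.402\ldots\le\Omega_\Lambda<1 . \tag{19}$$

For the proof, note that $\beta\ge3/2$ by (5). With $h=Ht$ we have $\Omega_\Lambda=\beta/3h^2$, and (3) becomes

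$$t\dot h=h-\tfrac12(1+\omega)(3h^2-\beta).$$

The right side is positive when $3h^2=\beta$, so $3h^2>\beta$ persists. This is the upper bound.

Since $\omega\ge0$, it follows that $t\dot h\le h-\frac12(3h^2-\beta)$, which is negative for $h>h_+=(1+\sqrt{1+3\beta})/3$. Hence $h\le\max\{h(t_{tr}),h_+\}$. Using $3h_+^2-2h_+=\beta$, we find

$$\Omega_\Lambda\ge\min\left\{\Omega_\Lambda(t_{tr}),\ 1-\frac{2}{1+\sqrt{1+3\beta}}\right\}.$$

Inserting $\Omega_\Lambda(t_{tr})\ge1/2$ and $\beta\ge3/2$ gives (19). QED.

The lower bound is optimal: the continuation of (15) approaches it in the matter era, where $h\to h_+\simeq1.12$. With the measured $H_0$, Eq. (19) reads

$$1.96\ \text{meV}\le\rho_\Lambda^{1/4}(t_0)<2.47\ \text{meV}. \tag{20}$$

The upper end only expresses $\rho>0$, so the content lies in the lower end. That end differs from (17) because (17) is normalized to $t_0$, as in Ref. [5], and the model has $H_0t_0\simeq1.12$ where Ref. [15] has $0.95$.

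Ref. [5] motivates Eq. (1), following Ref. [16], by the principle that vacuum energy scales like the other components. If this is read as constancy of $\rho_\Lambda/\rho$, Eq. (5) gives $\Omega_\Lambda\ge1/2$ at all later times. Thus (19) and (20) hold on both readings.

These results also explain why $25\,t_{Pl}$ gave a reasonable answer. On the trajectory (12), any Planck era with $Q\ge0$ that ends at $G=G_N$ has $1/H(t_{tr})=\sqrt{3\Omega_\Lambda/\Lambda_0}$. This lies between $20\,t_{Pl}$ and $29\,t_{Pl}$.

Because (19) holds at all times, it can be tested at nucleosynthesis. A vacuum component that decays into radiation at a fixed fraction of the density must have $\Omega_\Lambda<0.13$ there [17]. One that redshifts like radiation must have $\Omega_\Lambda<0.035$ [18]. The dilution law therefore cannot hold through nucleosynthesis, on either reading and for any $t_{tr}$.

Ref. [5] finds instead $\Omega_\Lambda\simeq1.3\times10^{-3}$, by substituting $t\to\gamma t$ with $\gamma=1/50$ in $H$ but not in $\rho_\Lambda$. However, $\Omega_\Lambda$ is invariant under a change of time coordinate. If $t$ is proper time, the values used there, $Ht=25$ and $\Lambda t^2\simeq2.4$, violate (3). If $\gamma t$ is proper time, the factor $\gamma^2$ also multiplies the estimate at the present epoch.

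## 5. A Self-Consistent Determination of $\Lambda$

We now drop Eq. (1). Until now the regulator (10) was set by the observed $\Lambda$, although the $\Lambda$ computed from (11) was about $10^{119}$ times larger. We instead require the two to be equal.

Put $\chi=G\Lambda$. Let $V_0$ be any additional constant vacuum energy density, whether bare or due to symmetry breaking. Eqs. (10) and (11) become the gap equation

$$\Phi(\chi)\equiv\frac{8\chi}\pi+n_gJ\!\left(\frac{2\chi}\pi\right)+n_vJ\!\left(\frac{4\chi}\pi\right)=S,\qquad S\equiv\sum_{\rm massive}\eta_jn_jJ(\epsilon_j)+64G^2V_0 . \tag{21}$$

The counting of Ref. [5] is $n_g=2$ and $n_v=18$, and we use it for numerical values. The following statement holds for any non-negative weights with $N=n_g+n_v\ge1$.

*Eq. (21) has a positive solution if and only if $S>0$, and that solution is unique. If $q=\sqrt{N/S}\ge12$, it satisfies*

$$\boxed{\ \frac\pi4\,\frac{e^{-q}}q<G\Lambda<14\,\frac{e^{-q}}q\ } \tag{22}$$

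Existence and uniqueness hold because $\Phi$ increases strictly and continuously from $0$ to $\infty$. For the bounds we evaluate $\Phi$ at two points, using (13) and the monotonicity of $J$.

At $\chi_-=\frac\pi4e^{-q}/q$, both arguments of $J$ are at most $e^{-q}/q$. Since $2q^2e^{-q}<1$,

$$\Phi(\chi_-)\le\frac{2e^{-q}}q+\frac N{q^2}-\frac N{q^3}<S .$$

At $\chi_+=\frac\pi2e^{-(q-2)}/(q-2)$, both arguments are at least $e^{-(q-2)}/(q-2)$, so

$$\Phi(\chi_+)>N\frac{q-4}{(q-2)^3}\ge\frac N{q^2}=S .$$

The solution lies between $\chi_-$ and $\chi_+$. Finally, $\frac\pi2e^2q/(q-2)<14$ for $q\ge12$. QED.

The mechanism is that the massless fields contribute about $-N/\ln^2(G\Lambda)$ to the sum in (11). This cancels the massive contribution at an exponentially small value of $\Lambda$. For $G=G_N$ and fixed masses the solution is constant, so Eqs. (2) reduce to ordinary Friedmann cosmology with a cosmological constant. At the observed value this raises no conflict with nucleosynthesis.

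For the SM with $V_0=0$, Appendix 2 gives $S=1.02\times10^{-2}$, so that $q\simeq44$ and $G_N\Lambda\sim10^{-21}$ to $10^{-20}$. The SM alone therefore does not give the observed $G_N\Lambda=2.85\times10^{-122}$. At the observed value the two arguments of $J$ in (21) have $\ell=274.7$ and $274.0$, and we obtain the sum rule

$$\sum_{\rm massive}\eta_jn_jJ\!\left(\frac{m_j^2}{\pi M_{Pl}^2}\right)+\frac{64V_0}{M_{Pl}^4}=2.64\times10^{-4}. \tag{23}$$

The right side is 2.6% of the SM sum, and every smaller positive $S$ gives a smaller positive $\Lambda$. The values of $V_0$ for which $0<\Lambda\le\Lambda_{\rm obs}$ therefore fill an interval of width $4.1\times10^{-6}M_{Pl}^4$. When vacuum energies simply add, that width is $10^{-123}M_{Pl}^4$.

The solution is correspondingly stable. Near the observed value, (13) gives

$$0<\frac{d\ln\Lambda}{dS}=\frac1{\chi\Phi'(\chi)}\le\frac{275^3}{20\,(2-8/275)}<5.3\times10^5 . \tag{24}$$

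A shift of $V_0$ by $(4\times10^{16}\ \text{GeV})^4$, the GUT scale used in Ref. [5], changes $\Lambda$ by at most 0.4%.

As an example, (23) can be satisfied with $V_0=0$ by the scalar triplet of the type II seesaw [19], which has six degrees of freedom. With three Majorana neutrinos of mass $0.05$ eV, $S=9.78\times10^{-3}-6J(\epsilon_\Delta)$. Eq. (A3) then places the solution of (23) at $24.1<\ell_\Delta<24.3$, that is,

$$m_\Delta=(2.3\text{–}2.6)\times10^{13}\ \text{GeV}. \tag{25}$$

By (13), $|dS/d\ln m_\Delta|\le24/\ell_\Delta^3$, so $|d\ln\Lambda/d\ln m_\Delta|<10^3$. Fixing one mass to a part in a thousand fixes $\Lambda$ to within a factor $e$.

The self-consistent regulator can also be used in the scenario of Section 4. For the SM it gives $\sigma=G\,S'(G)/\chi\Phi'(\chi)>0$ for all $G\le G_N$ (Appendix 2), so (19) and (20) remain valid. At $G_N$ one finds $\sigma\simeq0.50$, so (17) and (18) no longer apply, and (6) gives $\Omega_\Lambda(t_{tr})\simeq0.67$ for conserved matter. Constant $\rho_\Lambda/\rho$ would turn this into $(2.22\ \text{meV})^4$ today. In view of the nucleosynthesis bound we attach no weight to that agreement.

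We close with three limitations.

1. We have assumed the RQG formulas (8)–(10). The gap equation relies on the slow, logarithmic decoupling of light fields in (9), and higher loops would shift its numerical consequences.

2. We follow Ref. [5] in holding particle masses fixed, treating gluons as massless, and tying the regulator to $\Lambda$. A regulator tied to $H$ or to the temperature would give a different cosmology. The doubled exponent for massless fields in Appendix 1 of Ref. [5] would give $n_v=18/4$ at leading logarithm. This preserves the exponential suppression but changes the numbers.

3. Sections 4 and 5 describe alternative histories. If $\Lambda$ already has its observed value when $G$ stops running in the early universe, Eq. (7) requires $Q<0$ during the last part of the running. Eqs. (2) permit this, but the entropy assumption of Section 4 does not.

The estimate (17) has no adjustable parameter, but it inherits a dilution law that nucleosynthesis excludes. The gap equation needs no dilution, but it turns the observed $\Lambda$ into a condition on the spectrum. We have not obtained a prediction that is both parameter-free and consistent with all data.

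## Appendix 1: Evaluation of the Resummed Vacuum Integral

For monotonicity, put $L=\ln(1+x)$ and $u=\epsilon xL$ in (11). Then $du=\epsilon[L+x/(1+x)]\,dx$, and

$$J(\epsilon)=\int_0^\infty\frac{u\,e^{-u}\,du}{L+L^2/(1-e^{-L})},\qquad L(e^L-1)=\frac u\epsilon . \tag{A1}$$

The denominator increases strictly from $0$ to $\infty$ with $L$. At fixed $u$, $L$ decreases from $\infty$ to $0$ as $\epsilon$ grows. Hence $J$ is strictly increasing. Continuity and the limits $0$ and $\infty$ follow by dominated and monotone convergence.

For the bounds, put $y=\epsilon x$, so that

$$J=\int_0^\infty \frac{y^2}{y+\epsilon}\left(1+\frac y\epsilon\right)^{-y}dy .$$

The operator $\epsilon\,\partial_\epsilon$ multiplies the integrand by $(y^2-\epsilon)/(y+\epsilon)$. Now set $y=z/\ell$, $\delta=e^{-\ell}=\epsilon\ell$ and $X=z\ln(z+\delta)/\ell$. This gives

$$\ell^2J=\int_0^\infty\frac{z^2}{z+\delta}\,e^{-z-X}dz,\qquad \ell^3\epsilon J'=\int_0^\infty\frac{z^2(z^2-\ell\delta)}{(z+\delta)^2}\,e^{-z-X}dz . \tag{A2}$$

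Let $X_0=z\ln z/\ell$. Then $-1/(e\ell)\le X_0\le X\le X_0+\delta/\ell$. For $\ell\ge10$, Taylor's theorem gives

$$e^{-X}\le1.04,\qquad 1-X_0-\delta/\ell\le e^{-X}\le1-X_0+0.52\,X_0^2 .$$

The first rational factor in (A2) lies between $z-\delta$ and $z$. The second lies between $z^2-2\delta z-\ell\delta$ and $z^2$. We bound the terms proportional to $\delta$ using $e^{-X}\le1.04$, and evaluate the rest with $\int_0^\infty z^{n-1}(\ln z)^re^{-z}dz=\Gamma^{(r)}(n)$. The values needed are

$$\Gamma'(3)\simeq1.8456,\quad\Gamma''(4)\simeq11.17,\quad\Gamma'(4)\simeq7.537,\quad\Gamma''(5)\simeq59.75 .$$

For $\ell\ge10$ the result is

$$\ell^2J=1-\frac{\Gamma'(3)}\ell+R_1,\qquad-2e^{-\ell}\le R_1\le\frac6{\ell^2}, \tag{A3}$$

$$\ell^3\epsilon J'=2-\frac{\Gamma'(4)}\ell+R_2,\qquad-2\ell e^{-\ell}\le R_2\le\frac{32}{\ell^2}. \tag{A4}$$

These imply (13).

## Appendix 2: Evaluation of the Standard Model Sums

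We use the masses of Ref. [5]. Solving $\ell_j+\ln\ell_j=\ln(\pi M_{Pl}^2/m_j^2)$ gives the following values at $G=G_N$.

| Field | $n_j$ | $m_j$ (GeV) | $\ell_j$ |
|---|---|---|---|
| $t,\ b,\ c$ | 12 each | 174, 4.5, 1.3 | 74.41, 81.63, 84.09 |
| $s,\ d,\ u$ | 12 each | 0.17, 0.0089, 0.0051 | 88.11, 93.94, 95.04 |
| $\tau,\ \mu,\ e$ | 4 each | 1.78, 0.106, 0.00051 | 83.46, 89.04, 99.60 |
| neutrinos | 12 in all | $3\times10^{-9}$ | 123.48 |
| $W,\ Z$, Higgs | 6, 3, 1 | 80.4, 91.19, 126 | 75.94, 75.69, 75.05 |

To prove (14), let $A_F$ and $A_B$ be the sums of $n_jJ(\epsilon_j)$ over fermions and over bosons. Let $D_F$ and $D_B$ be the corresponding sums of $n_j\epsilon_jJ'(\epsilon_j)$. With a fixed regulator, $\sigma=(D_F-D_B)/(A_F-A_B)$.

For every $G\le G_N$ the top quark has $\ell_t\ge74$, and $0\le\ell_j-\ell_t\le2\ln(m_t/m_j)$. The 84 charged fermionic degrees of freedom therefore have $\ell_j\le\ell_t+25.5\le1.345\,\ell_t$. By (13),

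$$A_F\ge\frac{84(1-2/74)}{(1.345\,\ell_t)^2}>\frac{45}{\ell_t^2},\qquad D_F\ge\frac{84(2-8/74)}{(1.345\,\ell_t)^3}>\frac{65}{\ell_t^3}.$$

There are 30 bosonic degrees of freedom, so $D_B\le60/\ell_t^3<D_F$. The 10 massive ones contribute at most $10/\ell_t^2<\frac{10}{45}A_F$ to $A_B$. The other 20 are lighter than all 96 fermionic ones and so contribute at most $\frac{20}{96}A_F$. Thus $A_B<0.431A_F$, and both $\Lambda$ and $\sigma$ are positive.

Eq. (13) also gives $\epsilon J'/J\le2/(\ell-2)\le1/36$. Hence $\sigma<1/(36\times0.569)<0.05$. QED.

Omitting the massless fields, the same inequalities show that $S>0$ and $S'(G)>0$ for the SM at all $G\le G_N$. At $G_N$, Eq. (A3) and the table give

$$S=(9.68+1.45+0.78-1.70)\times10^{-3}=1.02\times10^{-2},$$

where the terms come from quarks, charged leptons, neutrinos and massive bosons. Eq. (A4) gives $GS'(G)=2.25\times10^{-4}$. The solution of (21) has $\ell\simeq43.4$ and $\chi\Phi'\simeq4.5\times10^{-4}$, whence $\sigma\simeq0.50$.

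For three Majorana neutrinos of mass $0.05$ eV we have $n=6$ and $\ell=131.6$, and the neutrino term becomes $0.34\times10^{-3}$. The unrounded terms then sum to $9.78\times10^{-3}$, the value used for (25).
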